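\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Csb}{C_{\sigma,b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The stochastic heat equation on large intervals:\\
a short proof of convergence, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare a nonlinear stochastic heat equation on $\R$, driven by space-time
white noise, with the same equation on $[-L,L]$ under Dirichlet, mixed or
Neumann boundary conditions. Candil, Dalang and Sanz-Sol\'e bounded the
$L^p(\Omega)$-distance between the two solutions at $(t,x)$ by a multiple of
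$\exp(-(L-|x|)^2/(8t))$. We give a short proof of their theorem, which also
replaces $8t$ by the optimal $4t$. It consists of one comparison of Green's
functions, common to the three boundary conditions, and one estimate in an
exponentially weighted supremum norm. A second choice of weight gives the
optimal pre-factor.
\end{abstract}

\section{Introduction}\label{s-intro}

This note concerns the error that is made when the stochastic heat equation on
the line is solved only on $D_L:=[-L,L]$. Fix $T>0$, a function $u_0:\R\to\R$
and a space-time white noise $W$ on $\R_+\times\R$. Let $u$ solve
\begin{equation}\label{spde}
\begin{cases}
\left(\frac{\partial}{\partial t}-\frac{\partial^2}{\partial x^2}\right)u(t,x)
 =\sigma(t,x,u(t,x))\,\dot W(t,x)+b(t,x,u(t,x)),\\[2pt]
u(0,x)=u_0(x),
\end{cases}
\end{equation}
for $t\in\,]0,T]$ and $x\in\R$. Let $u_L$ solve \eqref{spde} for $x\in D_L$,
with the same noise, subject to one of the conditions
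\begin{description}
\item[{\rm Dbc}] (Dirichlet) $u_L(t,-L)=u_L(t,L)=0$;
\item[{\rm Mbc}] (mixed) $u_L(t,-L)=\frac{\partial}{\partial x}u_L(t,L)=0$;
\item[{\rm Nbc}] (Neumann)
 $\frac{\partial}{\partial x}u_L(t,-L)=\frac{\partial}{\partial x}u_L(t,L)=0$.
\end{description}
The difference $u-u_L$ is known as the {\em localization error}. For Lipschitz
coefficients and bounded $u_0$, Candil, Dalang and Sanz-Sol\'e
\cite[Theorem 3.1]{CDS} proved that
\begin{equation}\label{cds}
\|u(t,x)-u_L(t,x)\|_{L^p(\Omega)}\le c\,(1+\|u_0\|_\infty)
\left[\exp\left(-\tfrac{(L-x)^2}{8t}\right)
     +\exp\left(-\tfrac{(L+x)^2}{8t}\right)\right],
\end{equation}
uniformly in $L>0$ for Dbc and Mbc, and in $L>L_0>0$ for Nbc. They obtained
$4t$ in place of $8t$ when $\sigma\equiv0$, $\sigma\equiv1$ or $b\equiv0$
\cite[Section 5]{CDS}. Our aim is a simpler proof of \eqref{cds}. The argument
gives $4t$ for all admissible coefficients (Theorem \ref{t-main}).

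Exponentially small localization errors were established for a class of SPDEs
by Gerencs\'er and Gy\"ongy \cite{GG}, with a view to numerical schemes, and
for the heat equation with spatially correlated noise by Candil \cite{C}. The
proof of \eqref{cds} in \cite{CDS} estimates the Green's function for each
boundary condition in turn, and bounds the moments of $u_L$ uniformly in $L$ by
a Gronwall-type lemma. It then applies a second, space-time Gronwall lemma,
whose resolvent kernel is evaluated by a formula of Chen and Dalang \cite{CD}.
More recently, Radchenko \cite{R} treated Dbc with additive noise given by a
stochastic measure. He also uses a space-time Gronwall lemma, and obtains the
rate $\exp(-\gamma(L-|x|)^2/t)$ for every $\gamma<1/4$.

Our proof differs in two ways. First, we split $u-u_L$ so that the difference
of the two kernels acts on $u$ rather than on $u_L$. Moment bounds for $u_L$
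that are uniform in $L$ are then not needed. What we do need about the Green's
function follows from one fact: in the method of images, the two nearest images
control all the others. Second, we do not propagate a Gaussian bound through
the equation. We propagate the bounds $\exp(\lambda^2t-\lambda(L-|x|))$,
$\lambda\ge0$, and choose $\lambda$ at the end. An exponential weight only
translates the heat kernel, so the constants do not depend on $\lambda$, and
the estimate closes through an inequality of the form $F\le C+F/2$. This
replaces both Gronwall lemmas and the resolvent formula. From stochastic
analysis, we use only the existence of the solutions and Burkholder's
inequality.

The weighted norms are borrowed from other problems. Moment norms with an
exponential weight in time were used by Foondun and Khoshnevisan \cite{FK}.
Conus and Khoshnevisan \cite[Section 2.1]{CK} added an exponential weight in
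space in order to locate intermittency peaks, and Lemma \ref{l-weight}\,(iii)
below is a variant of their stochastic Young inequality. Optimizing over
$\lambda$ to obtain Gaussian decay is the device of Chernoff's bound and of
Davies' method \cite{D}. The weight in Section \ref{s-opt} is adapted from
Huang's treatment \cite{H} of measure-valued initial conditions.

Section \ref{s-main} contains the hypotheses and the theorem, and Section
\ref{s-proof} its proof. Section \ref{s-opt}, which is not needed for the
theorem, determines the exact order of the worst-case error. The comparison of
kernels is proved in Section \ref{s-kernel}, and the appendix recalls the
formula for the Green's functions.

\section{Hypotheses, notation and main result}\label{s-main}

We work under the hypotheses of \cite{CDS}. The function $u_0$ is Borel and
bounded, and the coefficients satisfy the following condition.
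\medskip

\noindent$(\mathbf H_{\sigma,b})$ The maps
$\sigma,b:[0,T]\times\R\times\R\times\Omega\to\R$ are jointly measurable and
adapted to the completed filtration of $W$. There is a constant $\Csb$ such
that, for all values of the arguments,
\begin{align*}
|\sigma(s,y,z)-\sigma(s,y,z')|+|b(s,y,z)-b(s,y,z')|&\le \Csb\,|z-z'|,\\
|\sigma(s,y,z)|+|b(s,y,z)|&\le \Csb\,(1+|z|).
\end{align*}

Let $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. Let $\Gamma_L(t;x,y)$ be the
Green's function on $D_L$ for the chosen boundary condition (see
\eqref{images}), {\em extended by $0$ to $y\notin D_L$}. For $t>0$, set
\[
H_L(t;x,y)=\Gamma(t,x-y)-\Gamma_L(t;x,y),\qquad
h_L(t,x)=\int_{D_L^c}\Gamma(t,x-y)\,dy .
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and, for a random field
$v$,
\[
Z_v(ds,dy)=\sigma(s,y,v(s,y))\,W(ds,dy)+b(s,y,v(s,y))\,ds\,dy .
\]
The solutions are the jointly measurable, adapted random fields that satisfy
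\begin{align}
u(t,x)&=\int_\R\Gamma(t,x-y)\,u_0(y)\,dy
 +\int_0^t\!\!\int_\R\Gamma(t-s,x-y)\,Z_u(ds,dy),\label{u}\\
u_L(t,x)&=\int_{D_L}\Gamma_L(t;x,y)\,u_0(y)\,dy
 +\int_0^t\!\!\int_{D_L}\Gamma_L(t-s;x,y)\,Z_{u_L}(ds,dy),\label{uL}
\end{align}
with Walsh's stochastic integral \cite{W}. By the standard theory
\cite[Theorem 4.2.1]{DS}, they exist, they are unique, and for every $p\ge1$
and every {\em fixed} $L>0$,
\begin{equation}\label{finite}
\sup_{[0,T]\times\R}\|u(t,x)\|_p<\infty,\qquad
\sup_{[0,T]\times D_L}\|u_L(t,x)\|_p<\infty .
\end{equation}

Throughout, $L_0=0$ in the cases Dbc and Mbc, while $L_0$ is a fixed positive
number in the case Nbc.

\begin{thm}\label{t-main}
Let $T>0$ and $p\ge1$, let $u_0$ be Borel and bounded, and assume
$(\mathbf H_{\sigma,b})$. For each of the conditions Dbc, Mbc and Nbc, there is
$c=c(p,T,\Csb,L_0)<\infty$ such that, for all $L>L_0$ and
$(t,x)\in\,]0,T]\times D_L$,
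\begin{equation}\label{main}
\|u(t,x)-u_L(t,x)\|_p\le c\,(1+\|u_0\|_\infty)
\exp\left(-\tfrac{(L-|x|)^2}{4t}\right).
\end{equation}
Consequently, $u_L(t,x)\to u(t,x)$ in $L^p(\Omega)$ as $L\to\infty$, for every
$(t,x)\in[0,T]\times\R$.
\end{thm}

\begin{remark}
The error vanishes at $t=0$, and $L-|x|$ is one of the two numbers $L\pm x$.
Hence Theorem \ref{t-main} contains \cite[Theorem 3.1]{CDS}, with the same
range of $L$ and the same dependence of $c$ on the parameters.
\end{remark}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

Since $\|\cdot\|_p$ increases with $p$, we may assume that $p\ge2$. Fix
$L>L_0$. Lemma \ref{l-kernel} below provides a constant $A=A(T,L_0)\ge5$ such
that, for $t\in\,]0,T]$ and $x,y\in D_L$,
\begin{align}
|\Gamma_L(t;x,y)|&\le A\,\Gamma(t,x-y),\label{K1}\\
\|H_L(t;x,\cdot)\|_{L^q(\R)}&\le A\,\|\Gamma(t,x-\cdot)\|_{L^q(D_L^c)},
 \qquad q=1,2.\label{K2}
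\end{align}
The boundary conditions play no other role.

For a jointly measurable, adapted and square integrable field $X$, Burkholder's
inequality \cite[(2.2.14)]{DS} states that
$\|\int_0^t\!\int_\R X\,dW\|_p\le z_p\,\|\int_0^t\!\int_\R X^2\,ds\,dy\|_{p/2}^{1/2}$,
where $z_p$ depends only on $p$. For a Borel function $g$ on
$]0,t[\,\times\R$, put
\[
N_t(g)=\Csb\left(z_p\,\|g\|_{L^2(]0,t[\times\R)}+\|g\|_{L^1(]0,t[\times\R)}\right).
\]
If $\|X(s,y)\|_p$ and $\|Y(s,y)\|_p$ are both at most $\Csb\,|g(s,y)|$, then
the inequalities of Burkholder and Minkowski give
\begin{equation}\label{B}
\left\|\int_0^t\!\!\int_\R\big[X(s,y)\,W(ds,dy)+Y(s,y)\,ds\,dy\big]\right\|_p
\le N_t(g).
\end{equation}

Choose $\beta=\beta(p,\Csb,A)>0$ so large that
\begin{equation}\label{beta}
\Csb\left(z_p\,\beta^{-1/4}+2\beta^{-1}\right)\le\tfrac1{2A}.
\end{equation}
Write $\Gamma_{t,x}(s,y)=\Gamma(t-s,x-y)$, and define the weights
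\[
w_\lambda(t,x)=\exp\left(\beta t+\lambda^2t-\lambda(L-|x|)\right),
\qquad\lambda\ge0 .
\]
In particular, $w_0(t,x)=e^{\beta t}$.

\begin{lemma}\label{l-weight}
For every $\lambda\ge0$, the function $w=w_\lambda$ has the following
properties on $]0,T]\times\R$:
\begin{enumerate}
\item[(i)] $\inf w>0$, and $w(t,x)\ge e^{\beta t}$ if $x\notin D_L$;
\item[(ii)] $h_L(t,x)\le 2\,w(t,x)$;
\item[(iii)] $N_t(\Gamma_{t,x}\,w)\le\frac1{2A}\,w(t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) is clear. Let $0\le s<t$, $r=t-s$ and $z=x-y$. Using
$|y|\le|x|+|z|$ and completing the square, we find that
\begin{equation}\label{tilt}
\Gamma(r,z)\,\frac{w(s,y)}{w(t,x)}
\le e^{-\beta r}\,\Gamma(r,z)\,e^{\lambda|z|-\lambda^2r}
= e^{-\beta r}\,\Gamma(r,|z|-2\lambda r).
\end{equation}
Whatever the value of $\lambda$,
\[
\int_\R\Gamma(r,|z|-2\lambda r)\,dz\le2,\qquad
\int_\R\Gamma^2(r,|z|-2\lambda r)\,dz\le2\int_\R\Gamma^2(r,z)\,dz
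=\tfrac1{\sqrt{2\pi r}} .
\]
Since $w(0,y)\ge1$ on $D_L^c$, integrating \eqref{tilt} in $y$ at $s=0$ gives
(ii). Integrating \eqref{tilt} and its square in $(s,y)$ gives (iii), by
\eqref{beta} and the identities
\begin{equation}\label{laplace}
\int_0^\infty 2e^{-\beta r}\,dr=\frac2\beta,\qquad
\int_0^\infty\frac{e^{-2\beta r}}{\sqrt{2\pi r}}\,dr=\frac1{2\sqrt\beta}.
\end{equation}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
{\em Step 1: the moments of $u$.} Let $M$ be the supremum of
$e^{-\beta t}(1+\|u(t,x)\|_p)$ over $]0,T]\times\R$. It is finite by
\eqref{finite}. From \eqref{u}, linear growth, \eqref{B}, and (iii) with
$\lambda=0$,
\[
1+\|u(t,x)\|_p\le1+\|u_0\|_\infty+M\,N_t(\Gamma_{t,x}\,w_0)
\le\left(1+\|u_0\|_\infty+\tfrac M2\right)e^{\beta t}.
\]
Therefore $M\le2(1+\|u_0\|_\infty)$.
\medskip

\noindent{\em Step 2: the weighted error.} Let $w$ be any function with the
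properties (i)--(iii), and set
\[
F=\sup_{]0,T]\times D_L}\frac{\|u(t,x)-u_L(t,x)\|_p}{w(t,x)} .
\]
This is finite by \eqref{finite} and (i). For $(t,x)\in\,]0,T]\times D_L$,
subtracting \eqref{uL} from \eqref{u} gives $u(t,x)-u_L(t,x)=R_0+R_1+R_2$,
where
\begin{align*}
R_0&=\int_\R H_L(t;x,y)\,u_0(y)\,dy,\\
R_1&=\int_0^t\!\!\int_\R H_L(t-s;x,y)\,Z_u(ds,dy),\\
R_2&=\int_0^t\!\!\int_{D_L}\Gamma_L(t-s;x,y)\,(Z_u-Z_{u_L})(ds,dy).
\end{align*}
By \eqref{K2} and (ii),
\[
|R_0|\le A\,\|u_0\|_\infty\,h_L(t,x)\le2A\,\|u_0\|_\infty\,w(t,x).
\]
For $R_1$, we use linear growth and \eqref{B}. Because
$w_0(s,y)=e^{\beta s}$ does not depend on $y$, we can then apply \eqref{K2} for
each fixed $s$. Together with (i) and (iii), this yields
\begin{align*}
\|R_1\|_p\le M\,N_t\big(H_L(t-\cdot\,;x,\cdot)\,w_0\big)
&\le AM\,N_t\big(\Gamma_{t,x}\,w_0\,1_{D_L^c}\big)\\
&\le AM\,N_t(\Gamma_{t,x}\,w)\le\tfrac M2\,w(t,x).
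\end{align*}
For $R_2$, the Lipschitz condition, \eqref{K1}, \eqref{B} and (iii) give
\[
\|R_2\|_p\le AF\,N_t(\Gamma_{t,x}\,w)\le\tfrac F2\,w(t,x).
\]
Adding these bounds, we obtain $F\le2A\|u_0\|_\infty+\frac M2+\frac F2$. By
Step 1, it follows that
$F\le4A\|u_0\|_\infty+M\le5A(1+\|u_0\|_\infty)$, that is,
\begin{equation}\label{weighted}
\|u(t,x)-u_L(t,x)\|_p\le5A\,(1+\|u_0\|_\infty)\,w(t,x),
\qquad(t,x)\in\,]0,T]\times D_L .
\end{equation}

\noindent{\em Step 3: the choice of $\lambda$.} By Lemma \ref{l-weight},
\eqref{weighted} holds with $w=w_\lambda$ for every $\lambda\ge0$. Given
$(t,x)$, take $\lambda=(L-|x|)/(2t)$. Then
$w_\lambda(t,x)=e^{\beta t}\exp(-(L-|x|)^2/(4t))$, and \eqref{main} follows
with $c=5Ae^{\beta T}$.
\end{proof}

\section{The pre-factor and optimality}\label{s-opt}

The possibility of a decaying pre-factor in \eqref{main} is raised in
\cite[Remark 5.2]{CDS}. Since \eqref{weighted} holds for any weight that
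satisfies (i)--(iii), we can obtain one by building the weight from $h_L$
itself. The computation is the Brownian bridge estimate of \cite{H}, in the
case of white noise.

\begin{prop}\label{p-opt}
(a) With the hypotheses of Theorem \ref{t-main} and the constant $c$ from its
proof, for all $L>L_0$ and $(t,x)\in\,]0,T]\times D_L$,
\[
\|u(t,x)-u_L(t,x)\|_p\le2c\,(1+\|u_0\|_\infty)\,h_L(t,x).
\]

(b) If $\sigma\equiv b\equiv0$ and $u_0=1_{D_L^c}$, then $u-u_L=h_L$ on
$]0,T]\times D_L$, for each of the three boundary conditions.
\end{prop}

\begin{proof}
(a) Again let $p\ge2$. For $\delta>0$, set
\[
h(t,x)=\delta+2h_L(t,x)=\int_\R\Gamma(t,x-z)\,\big(\delta+2\cdot1_{D_L^c}(z)\big)\,dz,
\qquad w(t,x)=e^{\beta t}h(t,x).
\]
Property (ii) is clear, and (i) holds because $h_L(t,x)\ge\frac12$ for
$x\notin D_L$. To check (iii), let $0<s<t$ and $r=\min(s,t-s)$. The inequality
$\frac{(x-z)^2}{t}\le\frac{(x-y)^2}{t-s}+\frac{(y-z)^2}{s}$ shows that
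\[
\Gamma(t-s,x-y)\,\Gamma(s,y-z)\le\sqrt{\tfrac{t}{4\pi s(t-s)}}\ \Gamma(t,x-z)
\le\tfrac1{\sqrt{2\pi r}}\,\Gamma(t,x-z).
\]
Thus the function $y\mapsto\Gamma(t-s,x-y)\,h(s,y)$ is bounded by
$h(t,x)/\sqrt{2\pi r}$. By the semigroup property, its integral is $h(t,x)$, so
the integral of its square is at most $h^2(t,x)/\sqrt{2\pi r}$. It follows that
$\|\Gamma_{t,x}\,w\|_{L^1}\le w(t,x)/\beta$ and, using $t-s\ge r$ and
\eqref{laplace}, that
\[
\|\Gamma_{t,x}\,w\|_{L^2}^2
\le2\,w^2(t,x)\int_0^{t/2}\frac{e^{-2\beta r}}{\sqrt{2\pi r}}\,dr
\le\frac{w^2(t,x)}{\sqrt\beta}.
\]
By \eqref{beta}, (iii) holds. Now apply \eqref{weighted} and let
$\delta\downarrow0$.

(b) By \eqref{u} and \eqref{uL}, $u=h_L$ and $u_L=0$.
\end{proof}

\begin{remark}
For each $L$, $t$ and $x$, the largest error over all coefficients with a given
$\Csb$ and all $u_0$ with $\|u_0\|_\infty\le1$ therefore lies between
$h_L(t,x)$ and $4c\,h_L(t,x)$. By the usual bounds on Gaussian tails,
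$h_L(t,x)$ is comparable on $D_L$, up to universal constants, to
\[
\left(1+\tfrac{L-|x|}{\sqrt t}\right)^{-1}\exp\left(-\tfrac{(L-|x|)^2}{4t}\right).
\]
In particular, the number $4$ in \eqref{main} cannot be lowered.
\end{remark}

\section{Comparing the Green's functions with the heat kernel}\label{s-kernel}

It remains to prove \eqref{K1} and \eqref{K2}. The method of images is also the
starting point of \cite[Section 6]{CDS}, where one finds \eqref{K2} for $q=1$
and, in the case Dbc, the bound \eqref{nearest} below, both with smaller
constants.

\begin{lemma}\label{l-kernel}
Let $\kappa=2$ in the cases Dbc and Mbc, and $\kappa=2/(1-e^{-4L_0^2/T})$ in
the case Nbc. Then \eqref{K1} and \eqref{K2} hold with $A=1+2\kappa$, for all
$L>L_0$, $t\in\,]0,T]$ and $x,y\in D_L$.
\end{lemma}

\begin{proof}
By \eqref{images}, $\Gamma_L(t;x,y)=\sum_{n\in\Z}\varepsilon_ng_n$, where
$g_n=\Gamma(t,x-y_n)$, $y_n=2nL+(-1)^ny$, and the signs $\varepsilon_n$ are
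given by \eqref{signs}. We have $x\le y_1\le y_2\le\cdots$,
$|x-y|\le(L-x)+(L-y)=y_1-x$, and $y_{n+2}=y_n+4L$. Hence
\[
g_0\ge g_1\ge g_2\ge\cdots
\qquad\text{and}\qquad g_{n+2}\le e^{-4L^2/t}\,g_n\quad(n\ge1).
\]
Consider $S=\sum_{n\ge1}\varepsilon_ng_n$.
\begin{itemize}
\item {\em Case Dbc.} The series alternates, so $|S|\le g_1$.
\item {\em Case Mbc.} Since $\varepsilon_{n+2}=-\varepsilon_n$, the odd and the
even terms form two alternating series, so $|S|\le g_1+g_2$.
\item {\em Case Nbc.} The odd and the even terms are dominated by two geometric
series, so $|S|\le(g_1+g_2)/(1-e^{-4L_0^2/T})$.
\end{itemize}
In all cases, $|S|\le\kappa g_1$. The same reasoning applies to the images
$x\ge y_{-1}\ge y_{-2}\ge\cdots$ on the left of $D_L$. Since
$\varepsilon_0g_0=\Gamma(t,x-y)$, we obtain
\begin{equation}\label{nearest}
|H_L(t;x,y)|\le\kappa\,(g_1+g_{-1}),\qquad y\in D_L .
\end{equation}
As $g_{\pm1}\le g_0$, this proves \eqref{K1}.

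The reflections $y\mapsto y_{\pm1}=\pm2L-y$ preserve Lebesgue measure and map
$]-L,L[$ into $D_L^c$. Therefore, as functions of $y$,
$\|g_{\pm1}\|_{L^q(D_L)}\le\|\Gamma(t,x-\cdot)\|_{L^q(D_L^c)}$. On $D_L^c$, we
have $H_L(t;x,\cdot)=\Gamma(t,x-\cdot)$. Now \eqref{K2} follows from
\eqref{nearest} and the triangle inequality.
\end{proof}

\section{Appendix}\label{s-app}

We recall the classical representation of the Green's functions by images. For
$y\in D_L$ and $n\in\Z$, let $y_n=2nL+(-1)^ny$, which belongs to
$[(2n-1)L,(2n+1)L]$. Then, for $t>0$ and $x,y\in D_L$,
\begin{equation}\label{images}
\Gamma_L(t;x,y)=\sum_{n\in\Z}\varepsilon_n\,\Gamma(t,x-y_n),
\end{equation}
where
\begin{equation}\label{signs}
\varepsilon_n=(-1)^n\ \text{ (Dbc)},\qquad
\varepsilon_n=(-1)^{\lfloor n/2\rfloor}\ \text{ (Mbc)},\qquad
\varepsilon_n=1\ \text{ (Nbc)}.
\end{equation}
Separating $n=-2m$ from $n=-2m-1$ gives the expressions listed in
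\cite[Section 7]{CDS}.

To verify \eqref{images}, note that the series solves the heat equation in
$(t,x)$. For $|y|<L$, its initial value on $D_L$ is the Dirac mass at $y$,
because $y_0=y$ is the only image in $D_L$. Reflection about $\pm L$ sends
$y_n$ to $y_{\pm1-n}$. By \eqref{signs}, $\varepsilon_{\pm1-n}=-\varepsilon_n$
if $\pm L$ is a Dirichlet endpoint, and $\varepsilon_{\pm1-n}=\varepsilon_n$ if
it is a Neumann endpoint. As a function of $x$, the sum is therefore odd about
each Dirichlet endpoint and even about each Neumann endpoint, so it satisfies
the boundary conditions.

\end{document}
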